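\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tR}{\mathsf{R}}

\title{A pigeonhole proof of the density of $g$-vector cones from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yurikusa's theorem that the $g$-vector cones of a cluster algebra from a marked surface are dense in $\bR^n$, or in a half space if the surface is closed with exactly one puncture. For a triangulation without self-folded triangles and any integer vector $v$, we show that the lamination determined by $Nv+(1,\ldots,1)$ has no closed curves when $N$ is sufficiently divisible. The argument uses only division with remainder and the pigeonhole principle.
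\end{abstract}

\keywords{cluster algebra, $g$-vector, marked surface, lamination, shear coordinate}
\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ02} are generated by cluster variables, which come in overlapping sets called clusters. Let $Q$ be a quiver with $n$ vertices and no loops or $2$-cycles, and let $\cA(Q)$ be its cluster algebra with principal coefficients. Every cluster variable has a $g$-vector in $\bZ^n$ \cite{FZ07}, and the $g$-vectors of a cluster span its \emph{$g$-vector cone}. We write $\cF(Q)\subseteq\bR^n$ for the union of these cones. In finite type, $\cF(Q)=\bR^n$ \cite[Theorem 10.6]{Re14a}.

A tagged triangulation $T$ of a marked surface $(S,M)$ determines a quiver $Q_T$ with vertex set $T$ \cite{FST}. Put
\[
 H:=\Bigl\{a\in\bR^T \Bigm| \sum_{\gamma\in T}a_\gamma\ge0\Bigr\}.
\]
The aim of this paper is a simpler proof of the following theorem of Yurikusa.

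\begin{theorem}[{\cite[Theorem 1.2]{Y20}}]\label{gfan}
Let $T$ be a tagged triangulation of $(S,M)$. If $(S,M)$ is a closed surface with exactly one puncture, then $\overline{\cF(Q_T)}=\overline{\cF(Q_T^{\rm op})}=H$. In all other cases, $\overline{\cF(Q_T)}=\bR^T$.
\end{theorem}

Its applications to cluster categories and $\tau$-tilting theory are deduced in \cite[Section 4]{Y20} from the statement alone, and we do not repeat them.

We approximate every integer vector by an explicit sequence. To a tagged arc $\delta$ one attaches a curve $\e(\delta)$ with shear coordinate vector $b_T(\e(\delta))\in\bZ^T$ (Subsection \ref{lami}). For a tagged triangulation $T'$, let $C_T(T')$ be the cone spanned by these vectors for $\delta\in T'$. When $T'$ is reached from $T$ by flips, $-C_T(T')$ is a $g$-vector cone. Write $\one=(1,\ldots,1)$ and $\|v\|=\sum_\gamma|v_\gamma|$.

\begin{theorem}\label{main}
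Let $T$ be an ideal triangulation with $t$ triangles, none of them self-folded. Let $v\in\bZ^T$ and $K:=3t(4\|v\|+2)$. For every positive multiple $N$ of $K!$, there is a tagged triangulation $T'$ such that
\[
 Nv+\one\in-C_T(T').
\]
\end{theorem}

The idea is that a curve of the lamination for $Nv+\one$ follows a curve for $v$ through $N$ triangles and then moves one strand to the right. If it were closed, the curves it follows would be closed too, with periods dividing $N$. It would then move to the right forever, which is absurd.

The proof in \cite{Y20} completes the non-closed part of a given lamination to a triangulation, twists this triangulation along the closed part, and determines the asymptotics of shear coordinates under Dehn twists by a reduction to annuli. This method was extended to gentle algebras \cite{AY} and to orbifolds \cite{Y23}. Plamondon and Yurikusa \cite{PY} proved density for tame algebras, using generic decompositions and an algebraic analogue of Dehn twists. Combined with the tame potentials of \cite{GLS} and categorification, this gives a second proof of Theorem \ref{gfan}. For special biserial algebras, Asai \cite{As} used $\tau$-tilting reduction to show that countably many hyperplanes cover the complement of the cones.

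Here the analysis of twists is replaced by Proposition \ref{noclosed}, whose proof takes half a page in one fixed triangulation. That proposition and Theorem \ref{main} appear to be new. The curves to which it applies were constructed by Fock and Goncharov \cite[Section 3.1]{FG}. The choice of $N$ is a combinatorial form of an idea of Thurston \cite{Th} and Veech \cite{Ve}: a suitable shear of a square-tiled surface twists each cylinder a whole number of times. The identities \eqref{split} and \eqref{sum} below are due to Yurikusa \cite[Lemma 2.8, Proposition 2.15]{Y20}, and we give short proofs of both. No result of \cite{Y20} is assumed.

In Section \ref{shear} we prove Theorem \ref{main}. In Section \ref{cluster} we deduce Theorem \ref{gfan} using the standard dictionary between surfaces and cluster algebras.

\section{Shear coordinate cones and closed curves}\label{shear}

\subsection{Marked surfaces and their triangulations}\label{tri}

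We follow \cite{FST}. A \emph{marked surface} $(S,M)$ is a connected compact oriented surface $S$ with a finite non-empty subset $M$ meeting every boundary component. Interior points of $M$ are \emph{punctures}. Spheres with at most three punctures, monogons with at most one puncture, and unpunctured digons and triangles are excluded.

An \emph{arc} is an isotopy class of simple curves joining marked points, neither contractible nor isotopic to a boundary segment. An \emph{ideal triangulation} is a maximal set of arcs with disjoint interiors. Call a loop \emph{exceptional} if it cuts out a once-punctured monogon. An ideal triangulation containing such a loop also contains the arc inside the monogon, and the two form a \emph{self-folded} triangle.

A \emph{tagged arc} is a non-exceptional arc whose ends are each tagged \emph{plain} or \emph{notched}, with boundary ends plain and the two ends of a loop alike. The \emph{tagged triangulations} arise from ideal triangulations in three steps: tag all ends plain; replace each exceptional loop by a second copy of the arc inside it, notched at the enclosed puncture; change all tags at some set of punctures. We regard an ideal triangulation without self-folded triangles as a tagged triangulation with plain tags.

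\begin{theorem}[{\cite[Lemma 2.13, Proposition 7.10]{FST}}]\label{flip}
Every marked surface has an ideal triangulation without self-folded triangles. Any two tagged triangulations are connected by flips, unless $(S,M)$ is closed with exactly one puncture. In that case there are two flip classes, one with all tags plain and one with all tags notched.
\end{theorem}

For the rest of this section, fix an ideal triangulation $T$ with $n$ arcs and $t$ triangles, none self-folded.

\subsection{Laminations and shear coordinates}\label{lami}

Following \cite{FT}, a \emph{laminate} is an isotopy class of simple curves in $S\setminus M$ which are either closed, or have each end on $\partial S$ or spiralling into a puncture. The following are excluded:
\begin{itemize}
\item closed curves bounding a disk with at most one puncture;
\item curves isotopic to a piece of $\partial S$ with at most one marked point;
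\item curves whose two ends spiral into the same puncture and which enclose nothing else.
\end{itemize}
A \emph{lamination} is a finite multi-set of pairwise disjoint laminates.

Call a curve \emph{taut} if it never leaves a triangle of $T$ through the side by which it entered. On each passage through a triangle, an oriented taut curve cuts off one corner. It \emph{turns right} ($\tR$) or \emph{turns left} ($\tL$) according to the side on which this corner lies. Consecutive turns in the same direction go around the same marked point. Taut curves correspond to reduced paths in the dual graph of $T$, so every laminate has a taut form, with a unique sequence of crossings. An excluded curve either has no taut form or turns in one direction only.

A crossing with an arc is a \emph{positive switch} if the turns before and after it are $\tL\tR$, and a \emph{negative switch} if they are $\tR\tL$. This does not depend on the orientation of the curve. For a laminate $\ell$, define $g(\ell)\in\bZ^T$ by
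\[
 g_\gamma(\ell):=\#\{\text{positive switches on }\gamma\}-\#\{\text{negative switches on }\gamma\}.
\]
The \emph{shear coordinate vector} of $\ell$ is $b_T(\ell)=-g(\ell)$. For a lamination $L$, put $g(L):=\sum_{\ell\in L}g(\ell)$.

The \emph{elementary laminate} $\e(\delta)$ of a tagged arc $\delta$ runs along $\delta$, with its ends modified as follows. At a boundary marked point, it lands on the adjacent boundary segment with that point on its right. At a puncture, it spirals clockwise (turning right) if the tag is plain, and counterclockwise (turning left) if the tag is notched. Thus $-C_T(T')$ is spanned by the vectors $g(\e(\delta))$ for $\delta\in T'$.

\subsection{Laminations without closed curves}

\begin{proposition}\label{cone}
If a lamination $L$ has no closed laminates, then $g(L)\in-C_T(T')$ for some tagged triangulation $T'$.
\end{proposition}

\begin{proof}
For $\ell\in L$, end each spiral at its puncture, and slide each boundary endpoint to the next marked point on the right, as seen on arrival. The exclusions in the definition of a laminate say that the result $\gamma_\ell$ is an arc. These arcs do not cross, so they lie in an ideal triangulation. Since the laminates are simple and disjoint, all spirals at a given puncture have the same direction. Form $T'$ from this ideal triangulation as in Subsection \ref{tri}, changing the tags at the punctures where the spirals are counterclockwise.

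If $\gamma_\ell$ is not exceptional, then $\ell=\e(\delta)$ for some $\delta\in T'$. Otherwise, $\gamma_\ell$ is a loop at a point $o$ enclosing a puncture $p\ne o$. Then $T'$ contains two copies $\delta_+,\delta_-$ of the arc from $o$ to $p$ inside the loop, respectively plain and notched at $p$. The ends of $\e(\delta_\pm)$ at $o$ agree with those of $\ell$. It suffices to show that
\begin{equation}\label{split}
 g(\ell)=g(\e(\delta_+))+g(\e(\delta_-)).
\end{equation}

Orient $\e(\delta_+)$ towards $p$. As $o\ne p$, it has a last left turn, made in a triangle $\triangle$ which it enters through the side opposite a corner at $p$. Let $u$ be the part of the curve before this turn, and $\bar u$ its reverse. Let $d$ be the number of corners at $p$. Then $d\ge2$, since no triangle is self-folded. The curve $\e(\delta_-)$ follows $u$ and then spirals the other way, while $\ell$ follows $u$, goes once around $p$ and returns along $\bar u$. So the taut forms are
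\[
\begin{array}{llll}
 \e(\delta_+): & u\,\tL\tR\tR\tR\cdots, \qquad & \ell: & u\,\tL\,\tR^{d-1}\,\tL\,\bar u,\\[1mm]
 \e(\delta_-): & u\,\tR\tL\tL\tL\cdots, & \ell\text{ reversed}: & u\,\tR\,\tL^{d-1}\,\tR\,\bar u.
\end{array}
\]
The switches of $\ell$ up to the block $\tR^{d-1}$ are exactly those of $\e(\delta_+)$. Reading backwards, the switches after this block are exactly those of $\e(\delta_-)$. There are none inside the block, which proves \eqref{split}.
\end{proof}

\subsection{The curves of an integer vector}

We recall the construction of \cite[Section 3.1]{FG}. Across each corner of each triangle, draw infinitely many disjoint parallel \emph{segments}, numbered $0,1,2,\ldots$ from the middle of the triangle towards the corner. An oriented segment with number $k$ has \emph{height} $k$ if it turns right, and height $-1-k$ if it turns left. Hence:
\begin{itemize}
\item a segment turns right if and only if its height is non-negative;
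\item reversing a segment changes its height from $h$ to $-1-h$;
\item the heights of the segments entering a triangle through a given side run through $\bZ$ from left to right (Figure \ref{heights}), and the same holds for the segments leaving through it.
\end{itemize}
We denote an oriented segment by $(\sigma,h)$, where $h$ is its height and $\sigma$ is the side through which it enters. There are $3t$ choices of $\sigma$, because an arc counts as a side of each adjacent triangle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
 \draw (-2,0)--(2,0)--(0,3.464)--cycle;
 \foreach \r in {0.5,1.1,1.7}{
  \draw[->,blue] (-2,0) ++(0:\r) arc (0:60:\r);
  \draw[->,blue] (2,0) ++(180:\r) arc (180:120:\r);
  \draw[gray] (0,3.464) ++(240:\r) arc (240:300:\r);
 }
 \foreach \x/\h in {-1.5/-3,-0.9/-2,-0.3/-1,0.3/0,0.9/1,1.5/2}
  \node[below] at (\x,0) {\footnotesize $\h$};
\end{tikzpicture}
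\caption{Heights of the segments entering through the bottom side}
\label{heights}
\end{figure}

Let $w\in\bZ^T$. Across each arc $\gamma$, join the segment leaving at height $h$ to the segment entering at height $h+w_\gamma$. This rule preserves the order of the segments along $\gamma$. It is the same in both directions, since $(-1-h-w_\gamma)+w_\gamma=-1-h$. We obtain disjoint simple taut curves, which we call the \emph{$w$-curves}. The map sending a segment to the next one is
\begin{equation}\label{step}
 F_w(\sigma,h)=(\sigma',h+w_\gamma),
\end{equation}
where $\gamma$ is the side through which $(\sigma,h)$ leaves and $\sigma'$ is $\gamma$ viewed from the next triangle. It is undefined if $\gamma\subset\partial S$, and injective where defined. Note that $\gamma$ and $\sigma'$ depend only on $\sigma$ and on whether $h\ge0$.

\begin{lemma}[\cite{FG}]\label{recon}
The $w$-curves that have a switch form a lamination $L$ with $g(L)=w$.
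\end{lemma}

\begin{proof}
The crossing \eqref{step} is a positive switch when $h<0\le h+w_\gamma$, and a negative switch when $h+w_\gamma<0\le h$. So there are exactly $|w_\gamma|$ switches on $\gamma$, all with the sign of $w_\gamma$. In particular, only finitely many curves have a switch. An end that does not reach $\partial S$ eventually turns in one direction only, so it spirals into a puncture. Finally, a taut curve with a switch is not an excluded curve.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{noclosed}
Let $v$, $K$ and $N$ be as in Theorem \ref{main}, and let $w=Nv+\one$. Then no $w$-curve is closed.
\end{proposition}

\begin{proof}
Note that $N>K>3t\ge2n$. Suppose that $c$ is a closed $w$-curve.

\emph{Step 1: the heights on $c$ are bounded.} For a puncture $p$, let $s_p$ be the sum of $w_\gamma$ over all ends of arcs $\gamma$ at $p$. Modulo $N$, it equals the number of these ends, which lies between $1$ and $2n$. Hence $s_p\ne0$.

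Let $h$ be the greatest height on $c$, taken over both orientations, and suppose that $h\ge2\|w\|$. The corresponding segment turns right around a marked point $p$. One revolution around $p$ crosses each arc at most twice. So, going forwards or backwards, the height stays non-negative and $c$ keeps turning around $p$ until it meets $\partial S$ or completes a revolution. As $c$ is closed, it completes both revolutions and attains the heights $h+s_p$ and $h-s_p$. This contradicts the maximality of $h$.

Therefore all heights on $c$ lie in $[-2\|w\|,2\|w\|)$. Since $2\|w\|\le2N\|v\|+2n<N(2\|v\|+1)$, every segment $(\sigma,h)$ of $c$ satisfies
\[
 -2\|v\|-1\le\lfloor h/N\rfloor\le2\|v\|.
\]
Thus the pair $(\sigma,\lfloor h/N\rfloor)$ takes at most $K$ values on $c$.

\emph{Step 2: the height increases by $N$ in $N$ steps.} Orient $c$, and let $(\sigma_j,h_j)_{j\in\bZ}$ be the periodic sequence of its segments. By \eqref{step}, $h_{j+1}\equiv h_j+1\pmod N$. So some $h_j$ is divisible by $N$, and we index the sequence so that $h_0$ is the greatest such height. Write
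\[
 h_j=Ny_j+j\qquad(y_j\in\bZ).
\]
For $0\le j<N$ we have $y_j=\lfloor h_j/N\rfloor$, so $h_j\ge0$ if and only if $y_j\ge0$. Hence $(\sigma_j,h_j)$ and $(\sigma_j,y_j)$ leave through the same arc $\gamma$. The relation $h_{j+1}=h_j+Nv_\gamma+1$ becomes $y_{j+1}=y_j+v_\gamma$, that is,
\[
 (\sigma_{j+1},y_{j+1})=F_v(\sigma_j,y_j)\qquad(0\le j<N).
\]
By Step 1, two of the pairs $(\sigma_j,y_j)$ with $0\le j\le K$ coincide. As $F_v$ is injective, $(\sigma_0,y_0)$ is periodic under $F_v$ with period at most $K$. This period divides $N$, so $y_N=y_0$. Then $h_N=h_0+N$, contradicting the choice of $h_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{recon} gives a lamination $L$ with $g(L)=Nv+\one$. It has no closed laminates by Proposition \ref{noclosed}, so Proposition \ref{cone} applies.
\end{proof}

\begin{corollary}\label{dense}
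The union of the cones $-C_T(T')$ over all tagged triangulations $T'$ is dense in $\bR^T$. If $(S,M)$ is closed with exactly one puncture, then the union over the plain $T'$ has closure $H$, and the union over the notched $T'$ has closure $-H$.
\end{corollary}

\begin{proof}
The closure of the union is stable under positive scaling. By Theorem \ref{main}, it contains every $v\in\bZ^T$, as the limit of the vectors $(Nv+\one)/N$. Hence it is $\bR^T$.

Let $(S,M)$ be closed with exactly one puncture. If $\delta$ is plain, then $\e(\delta)$ begins with left turns and ends with right turns. If $\delta$ is notched, the opposite holds. Positive and negative switches alternate along a curve, so
\begin{equation}\label{sum}
 \sum_{\gamma\in T}g_\gamma(\e(\delta))=
 \begin{cases}1&\text{if $\delta$ is plain},\\-1&\text{if $\delta$ is notched}.\end{cases}
\end{equation}
Thus the plain cones lie in $H$ and the notched cones lie in $-H$. Together they are dense in $\bR^T$, so each family is dense in its half space.
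\end{proof}

\section{Cluster algebras}\label{cluster}

\subsection{The $g$-vectors of tagged arcs}

Now let $T$ be any tagged triangulation. Its quiver $Q_T$ is defined in \cite{FST}, and we orient it as in \cite[Subsection 3.1]{Y20}. A flip of $T$ mutates $Q_T$. Changing all tags at a puncture leaves $Q_T$ unchanged, and reversing the orientation of $S$ replaces it by $Q_T^{\rm op}$. Shear coordinates $b_T$ are defined for every such $T$ in \cite[Definition 13.1]{FT}. We use two standard results, both of which predate \cite{Y20}.

\begin{theorem}\label{dict}
\begin{itemize}
\item[(1)] \cite[Theorem 7.11]{FST}, \cite[Theorem 6.1]{FT} The cluster variables $x_\delta$ of $\cA(Q_T)$ are indexed by the tagged arcs $\delta$ occurring in the flip class of $T$. The clusters are the sets $\{x_\delta\mid\delta\in T'\}$ with $T'$ in this class.
\item[(2)] \cite[Theorem 10.0.5]{Lab}, \cite[Proposition 5.2]{Re14b} The $g$-vector of $x_\delta$ is $-b_T(\e(\delta))$.
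\end{itemize}
\end{theorem}

Thus $\cF(Q_T)$ is the union of the cones $-C_T(T')$ with $T'$ in the flip class of $T$.

\begin{theorem}[{\cite[Theorem 1.7]{DWZ}}]\label{dwz}
Let $Q$ be a quiver with skew-symmetric exchange matrix $(b_{ij})$, and let $k$ be a vertex. The $k$-th coordinates of the $g$-vectors of a cluster are all non-negative or all non-positive. If the initial seed is mutated at $k$, then the $g$-vectors are transformed by the map $\varphi$ given by
\[
 \varphi(a)_k=-a_k,\qquad
 \varphi(a)_j=a_j+\max(b_{jk},0)\,a_k-b_{jk}\min(a_k,0)\quad(j\ne k).
\]
\end{theorem}

The map $\varphi$ is a homeomorphism of $\bR^n$ which is linear on each of the half spaces $\pm a_k\ge0$, and hence on each $g$-vector cone. So $\varphi(\cF(Q))=\cF(\mu_kQ)$, and density of $\cF(Q)$ is invariant under mutation, as also noted in \cite{Y21}.

\subsection{Proof of Theorem \ref{gfan}}

\begin{proof}[Proof of Theorem \ref{gfan}]
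Suppose first that $(S,M)$ is not closed with exactly one puncture. By Theorem \ref{flip} and mutation invariance, we may assume that $T$ is an ideal triangulation without self-folded triangles. Its flip class contains every tagged triangulation, so Theorem \ref{dict} and Corollary \ref{dense} give $\overline{\cF(Q_T)}=\bR^T$.

Now let $(S,M)$ be closed with exactly one puncture. Changing all tags does not affect $Q_T$, so we may assume that $T$ is plain. It has no self-folded triangles, since these require two marked points. Its flip class consists of the plain triangulations, so Theorem \ref{dict} and Corollary \ref{dense} give $\overline{\cF(Q_T)}=H$. The same statement for the oppositely oriented surface is $\overline{\cF(Q_T^{\rm op})}=H$.
\end{proof}

\begin{remark}
We also recover the shear coordinate version \cite[Theorem 1.5]{Y20}, which is Corollary \ref{dense} for an arbitrary tagged triangulation $T$, with ``plain'' and ``notched'' read as ``tagged like $T$'' and ``tagged unlike $T$''. If $(S,M)$ is not closed with exactly one puncture, it follows from Theorems \ref{gfan}, \ref{flip} and \ref{dict}. Otherwise, changing all tags of both $T$ and $T'$ leaves $C_T(T')$ unchanged by the definition of $b_T$. We may therefore take $T$ plain, and Corollary \ref{dense} applies directly.
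\end{remark}

\subsection{Example for the Kronecker quiver}

For an annulus with one marked point on each boundary component, $Q_T$ is the Kronecker quiver $1\leftleftarrows2$. For every $k\ge1$, the vectors $(1-k,k)$ and $(-k,k+1)$ are the $g$-vectors of a cluster. The closed laminate $\ell$ has $v=g(\ell)=(-1,1)$, which lies in no $g$-vector cone. For $N=2k$, however,
\[
 Nv+\one=(1-2k,\,1+2k)=(1-k,\,k)+(-k,\,k+1)
\]
lies in the cone of that cluster, in agreement with Theorem \ref{main}.

\begin{thebibliography}{Re14b}

\bibitem[AY]{AY} T. Aoki and T. Yurikusa, \emph{Complete gentle and special biserial algebras are $g$-tame}, arXiv:2003.09797.

\bibitem[As]{As} S. Asai, \emph{Non-rigid regions of real Grothendieck groups of gentle and special biserial algebras}, arXiv:2201.09543.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010), 749--790.

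\bibitem[FG]{FG} V. V. Fock and A. B. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, Vol. I, Eur. Math. Soc., 2007, 647--684.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem[FT]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem[FZ02]{FZ02} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FZ07]{FZ07} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem[GLS]{GLS} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016), 364--452.

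\bibitem[Lab]{Lab} D. Labardini-Fragoso, \emph{Quivers with potentials associated with triangulations of Riemann surfaces}, Ph.D. thesis, Northeastern University, 2010.

\bibitem[PY]{PY} P.-G. Plamondon and T. Yurikusa, with an appendix by B. Keller, \emph{Tame algebras have dense $\mathbf{g}$-vector fans}, Int. Math. Res. Not. 2023, no. 4, 2701--2747.

\bibitem[Re14a]{Re14a} N. Reading, \emph{Universal geometric cluster algebras}, Math. Z. 277 (2014), 499--547.

\bibitem[Re14b]{Re14b} N. Reading, \emph{Universal geometric cluster algebras from surfaces}, Trans. Amer. Math. Soc. 366 (2014), 6647--6685.

\bibitem[Th]{Th} W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

\bibitem[Ve]{Ve} W. A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. 97 (1989), 553--583.

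\bibitem[Y20]{Y20} T. Yurikusa, \emph{Density of $g$-vector cones from triangulated surfaces}, Int. Math. Res. Not. 2020, no. 21, 8081--8119; arXiv:1904.12479.

\bibitem[Y21]{Y21} T. Yurikusa, \emph{Acyclic cluster algebras with dense $g$-vector fans}, arXiv:2107.13482.

\bibitem[Y23]{Y23} T. Yurikusa, \emph{Denseness of $g$-vector cones from weighted orbifolds}, arXiv:2307.02282.

\end{thebibliography}

\end{document}
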